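# Optimal Causal Inference for Incremental Return on Ad Spend without a Common Return across Geos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust analyses of randomized paired geo experiments cope with heavy tails by assuming that all geos share one incremental return on ad spend (iROAS). We remove this assumption and determine how precisely the overall iROAS can still be bounded. Assuming only that ads do not reduce the response, we construct a lower confidence bound that is valid in finite samples for arbitrary baselines, effect heterogeneity and budget interference. Our main result is an efficiency bound for each individual finite population. Up to universal constants, it gives the smallest expected shortfall of any valid procedure that treats the pairs symmetrically, even one tailored to that population. A single procedure with no tuning parameter attains the bound within a factor of order $\sqrt{\log n}$ for $n$ pairs, and this factor cannot be improved. As an application, with mismatches of tail index $a<2$ and effects of constant size, the optimal rate is $n^{-a/(a+2)}$, so the overall iROAS can be learned even when the mismatches have no mean.

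## 1. Introduction

An advertiser deciding whether to fund a campaign needs to know how much response an additional dollar buys. Geo experiments answer this question by randomizing whole regions rather than users (Vaver and Koehler, 2011). If treatment raises the spend in geo $g$ by $\Delta S_g$ and the response by $\Delta R_g$, the overall iROAS is
$$\theta^*=\frac{\sum_g\Delta R_g}{\sum_g\Delta S_g}.\tag{1.1}$$

Three features make inference for $\theta^*$ difficult. Geos differ enormously in size, so the data are heavy-tailed. A shared budget makes the outcome in one geo depend on the assignment of the others. The geo-level returns $\Delta R_g/\Delta S_g$ may also differ from one another.

Chen and Au (2022) handle the first two features with Trimmed Match, which discards poorly matched pairs, and they rule out the third by assumption. This assumption matters: if the discarded geos have different returns from the others, the estimator no longer targets $\theta^*$. Even under a common return, their interval is approximate, and they leave the theory of the data-driven trim rate open. The underlying question is how much can be learned about $\theta^*$ from a given heavy-tailed population, and by what method.

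This paper answers that question with four results:

1) a confidence bound that optimizes over all monotone contractions of the residuals and keeps finite-sample coverage under arbitrary heterogeneity and interference (Theorem 1);
2) a formula, correct up to universal constants, for the best precision attainable on each finite population (Theorem 2);
3) the exact order of the price of not knowing the population, which our bound attains (Theorem 3);
4) a proof that, when effects do not exceed the mismatches, assuming away interference cannot improve a monotone procedure by more than a constant factor (Theorem 4).

Section 2 gives background, Section 3 sets up the framework, and Section 4 reviews related work. Section 5 introduces the procedure. Sections 6 and 7 contain the efficiency bound and the price of adaptation. Section 8 examines stronger assumptions and computes rates, and Section 9 concludes. The longer proofs are in Appendix A, and computation is described in Appendix B.

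## 2. Background

Early analyses of geo experiments used regression and time series models (Vaver and Koehler, 2011; Kerman, Wang and Vaver, 2017). Design-based methods avoid such models, but for heavy-tailed outcomes each of the standard routes has a limitation.

Wald intervals require that no unit dominate. Chen, Kiesel and Woody (2026) show that a single dominant unit can reduce their coverage to one half in a balanced, completely randomized experiment. The finite-sample intervals of Sandoval et al. (2026) and Freidling (2026) allow heterogeneous effects but require known bounds on the outcomes. Trimmed Match and the efficient estimators of Athey et al. (2023) allow heavy tails, but they recover the average effect only under a model for the effects.

## 3. A Statistical Framework for Heterogeneous iROAS

There are $n$ pairs of geos. Independent uniform signs $A_1,\dots,A_n$ determine which geo in each pair is treated. Let $X_i$ and $Y_i$ be the treated-minus-control differences in spend and response. Fix a reference return $\theta$, and write $\epsilon_i=\epsilon_i(\theta)=Y_i-\theta X_i$.

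A **population** consists of fixed numbers $d_i\ge0$ and arbitrary functions $\tau_i(A)$ and $X_i(A)$ of the whole assignment, with
$$\epsilon_i=A_id_i+\tau_i(A).\tag{3.1}$$
We call $d_i$ the mismatch and $\tau_i$ the effect. Requiring $d_i\ge 0$ only fixes the labels within a pair. The population is **stable** if $\tau$ does not depend on $A$. Representation (3.1) covers three settings.

- **(a) Budget interference.** Control outcomes are fixed, and treated outcomes depend on $A$ in any way. Then $\tau_i=\Delta R_g-\theta\Delta S_g$ for the treated geo $g$ of pair $i$. The sums in (1.1) run over the treated geos, and we put $B=\sum_{g\text{ treated}}\Delta S_g$.
- **(b) No interference.** Each $\epsilon_i$ has two possible values. Their midpoint $\tau_i$ is the average of $\Delta R_g-\theta\Delta S_g$ over the two geos, so the population is stable. The sums in (1.1) run over all geos, and we put $B=\frac12\sum_g\Delta S_g$.
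- **(c) Common return.** As in Chen and Au (2022), each geo's response minus $\theta^*$ times its spend is unaffected by the assignment, while the spends are arbitrary. At $\theta=\theta^*$ we have $\tau=0$.

In (a) and (b), $\sum_i\tau_i=(\theta^*-\theta)B$. This net effect cannot be bounded without some restriction, for the reason identified by Bahadur and Savage (1956).

**Proposition 1.** *A lower confidence bound for $\sum_i\tau_i$ with coverage above $1/2$ on every population is identically $-\infty$.*

*Proof.* Fix any data set, with residuals $x$. Take $d=(M,0,\dots,0)$, and choose $X(A)$ and $\tau(A)$ so that every assignment produces these data. With probability $1/2$ the net effect is $\sum_ix_i-M$, and $M$ is arbitrary. ∎

We therefore target the **gain**
$$G=\sum_i(\tau_i)_+ .$$
In (a), this is the profit earned in the geos whose return exceeds $\theta$. If $\theta$ is a floor, meaning that $\Delta R_g\ge\theta\Delta S_g$ for all $g$, then $G=(\theta^*-\theta)B$ in both (a) and (b). The floor $\theta=0$ says only that ads do not reduce the response.

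A **procedure** is a real function $L$ of the pairs $(X_i,\epsilon_i)$ that does not depend on their order. It is **valid** if $P(L\le G)\ge1-\alpha$ for every population. On a given population, its shortfall and the best attainable shortfall are
$$\mathcal E(L)=E(G-L)_+,\qquad \mathcal E^*=\inf_{L\text{ valid}}\mathcal E(L).$$
The infimum is taken separately for each population, so a competing procedure may be designed with that population in mind.

Throughout, $0<\alpha\le1/20$ and $\ell=\log(1/\alpha)$. The norm $\|\cdot\|$ is Euclidean, and functions act on vectors coordinatewise. The letters $c$ and $C$ denote positive universal constants.

| Notation | Meaning |
|---|---|
| $d_i,\ \tau_i$ | Mismatch and effect in pair $i$ |
| $u_i=\tau_i+d_i,\ v_i=\tau_i-d_i$ | The two possible residuals in a stable population |
| $s_i=(u_i)_+$ | Positive part of the larger residual |
| $\Psi$ | The odd, nondecreasing, 1-Lipschitz functions on $\mathbb R$ |

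## 4. Related work

Our coverage arguments belong to the line of work on attributable effects begun by Rosenbaum (2001) and extended to interference by Rosenbaum (2007). The closest precursor is Choi (2017), who bounds the total of nonnegative effects under arbitrary interference, asymptotically for counts and exactly for binary outcomes. Feng, Feng, Chen and Small (2014) treat trimmed means of attributable effects.

Caughey et al. (2023) show that monotone randomization tests are valid for bounded nulls, and they use this to infer quantiles of individual effects. Kim et al. (2026) combine several rank statistics for that purpose, and Du and Li (2026) obtain bounds that can be asymptotically sharp. Howard and Pimentel (2021) adapt over truncated signed-rank scores using a boundary for a random walk of signs, which is close in spirit to Theorem 1.

Optimality for each distribution has been studied for the center of an i.i.d. symmetric sample (Compton and Valiant, 2025; Wang and Gao, 2026). Feng, Kao, Xu and Samworth (2024) identify the best monotone score for M-estimation.

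We borrow three further ideas. Duality between a bias–variance tradeoff and a hardest alternative is due to Donoho (1994); see also Armstrong and Kolesár (2018). Proposition 2 adapts the exponential influence functions of Catoni (2012). Theorem 3 is related to the cost of unknown support in estimating linear functionals (Cai and Low, 2004).

We know of no earlier efficiency bound of the kind in Theorem 2, which concerns one finite population with heterogeneous effects and no tail or regularity conditions.

## 5. The "Contracted Match" Bound

### 5.1. Construction

Clipping, $\psi(x)=\max\{-t,\min(x,t)\}$, is the transformation that underlies trimmed means (Huber, 1964). We allow every $\psi\in\Psi$ and choose the best one after seeing the data:
$$\hat L(\epsilon)=\sup_{\psi\in\Psi}\Big\{\sum_i\psi(\epsilon_i)-\kappa\,\|\psi(\epsilon)_+\|\Big\}.\tag{5.1}$$
Taking $\psi=0$ shows that $\hat L\ge0$. To define $\kappa$, let $\eta_1,\eta_2,\dots$ be independent with $P(\eta_k=j)=2^{-j-1}$ for $j\ge0$. Then $\kappa$ is the $(1-\alpha)$ quantile of
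$$K=\sup\Big\{\sum_{k\le n}a_k(1-\eta_k):\ a_1\ge\dots\ge a_n\ge0,\ \|a\|\le1\Big\}.$$

We will use the inequality
$$\log(2-e^{-y})\ge y-y^2\qquad(y\ge0).\tag{5.2}$$
It holds because both sides vanish at $0$ and $1/(2e^y-1)\ge1-2y$.

**Theorem 1.** *The procedure $\hat L$ is valid, and $\kappa\le4\sqrt{\log(2n/\alpha)}$.*

*Proof.* Order the pairs so that $d_1\ge\dots\ge d_n$, and extend $A$ to an infinite sequence of independent signs. Let $\eta_k$ be the number of minus signs between the $(k-1)$th and $k$th plus signs. These variables have the law given above, so $K\le\kappa$ with probability at least $1-\alpha$. We work on this event.

Fix $\psi\in\Psi$ and put $x_i=\min\{\psi(\epsilon_i),\psi(A_id_i)\}$. Since $\psi$ is nondecreasing and 1-Lipschitz, $\sum_i\psi(\epsilon_i)\le\sum_ix_i+G$.

Let $a_1\ge a_2\ge\cdots$ be the positive entries of $x$. They occur only at plus signs, so $a_k\le\psi(d_j)$, where $j$ is the position of the $k$th plus sign. Each of the $\eta_k$ minus signs just before position $j$ therefore has $x_i\le-\psi(d_j)\le-a_k$. It follows that
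$$\sum_ix_i\le\sum_ka_k(1-\eta_k)\le\kappa\|x_+\|\le\kappa\|\psi(\epsilon)_+\|.$$
This holds for all $\psi$ at once, so $\hat L\le G$.

To bound $\kappa$, split the indices into blocks $[2^j,2^{j+1})$ for $0\le j\le\log_2n$. Let $M_j\ge0$ be the largest partial sum of $1-\eta_k$ within block $j$, including the empty sum. By summation by parts, block $j$ contributes at most $a_{2^j}M_j$ to the sum defining $K$. Since $\sum_j2^ja_{2^j}^2\le2\|a\|^2$, the Cauchy–Schwarz inequality gives $K^2\le2\sum_jM_j^2/2^j$.

By (5.2), $Ee^{\lambda(1-\eta_1)}=e^\lambda/(2-e^{-\lambda})\le e^{\lambda^2}$ for $\lambda\ge0$. Doob's inequality then shows that the independent variables $M_j^2/2^{j+2}$ are stochastically smaller than standard exponentials. Hence $Ee^{K^2/16}\le2n$, and Markov's inequality finishes the proof. ∎

If $\psi$ is fixed in advance, for example from pre-experimental data, the dependence on $n$ disappears.

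**Proposition 2.** *Fix $\psi\in\Psi$ and $\lambda>0$. Let $\phi(x)=\psi(x)$ for $x\le0$ and $\phi(x)=\lambda^{-1}\log(2-e^{-\lambda\psi(x)})$ for $x>0$. Then $L_{\psi,\lambda}=\sum_i\phi(\epsilon_i)-\ell/\lambda$ is valid, and*
$$L_{\psi,\lambda}\ge\sum_i\psi(\epsilon_i)-\lambda\|\psi(\epsilon)_+\|^2-\ell/\lambda.\tag{5.3}$$

*Proof.* We have $e^{\lambda\phi(x)}+e^{\lambda\phi(-x)}=2$. By Markov's inequality, $\sum_i\phi(A_id_i)\le\ell/\lambda$ with probability at least $1-\alpha$. The function $\phi$ is nondecreasing and 1-Lipschitz, so $\sum_i\phi(\epsilon_i)\le\sum_i\phi(A_id_i)+G$. Inequality (5.3) follows from (5.2). ∎

### 5.2. Confidence Intervals

Applying Theorem 1 to $\epsilon$ and to $-\epsilon$ gives the following.

**Corollary 1.** *In settings (a) and (b), suppose that $B>0$.*

1. *If $\Delta R_g\ge\theta_L\Delta S_g$ for all $g$, then $\theta^*\ge\theta_L+\hat L(\epsilon(\theta_L))/B$ with probability at least $1-\alpha$.*
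2. *If $\Delta R_g\le\theta_U\Delta S_g$ for all $g$, then $\theta^*\le\theta_U-\hat L(-\epsilon(\theta_U))/B$ with probability at least $1-\alpha$.*

*In setting (c), the set $\{\theta:\hat L(\epsilon(\theta))=\hat L(-\epsilon(\theta))=0\}$ contains $\theta^*$ with probability at least $1-2\alpha$.*

The total $B$ is known when a prespecified incremental budget is spent. Since $\hat L\ge0$, it may also be replaced by any upper bound. The last statement gives data-driven trimming with guaranteed coverage in the model of Chen and Au.

## 6. The Efficiency Bound of a Finite Population

For a stable population and $z\ge0$, define
$$\operatorname{bias}(\psi)=G-E\sum_i\psi(\epsilon_i),\qquad W_z=W_z(d,\tau)=\inf_{\psi\in\Psi}\big\{\operatorname{bias}(\psi)+z\|\psi(s)\|\big\}.$$
The first term is the gain lost by transforming, and the second measures the noise that remains. Pair $i$ contributes
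$$\beta_i=(\tau_i)_+-\tfrac12\{\psi(d_i+\tau_i)-\psi(d_i-\tau_i)\}\ge0$$
to the bias. Consequently,
$$W_z\le W_{tz}\le tW_z\qquad(t\ge1).\tag{6.1}$$

**Theorem 2.** *For every $n$, every $\alpha\le1/20$ and every stable population,*
$$c\,W_{\sqrt\ell}\le\mathcal E^*\le3\,W_{\sqrt\ell},\qquad \mathcal E(\hat L)\le\tfrac32W_{\kappa+1}.$$
*If instead the effects depend on the assignment and satisfy $0\le\underline\tau_i\le\tau_i(A)\le\overline\tau_i$, the lower bound holds with $W(d,\underline\tau)$ and both upper bounds hold with $W(d,\overline\tau)$.*

Thus no valid use of the paired differences beats the best monotone contraction by more than a constant factor. This holds at every sample size, including when a few pairs dominate.

*Proof of the upper bounds.* In a stable population,
$$G-\sum_i\psi(\epsilon_i)=\operatorname{bias}(\psi)-\sum_iA_i\sigma_i,\qquad\sigma_i=\tfrac12\{\psi(u_i)-\psi(v_i)\}\ge0.\tag{6.2}$$
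If $\tau_i\ge0$, then $|v_i|\le u_i$ and so $\sigma_i\le\psi(s_i)$. If $\tau_i<0$, then $\sigma_i=\psi(u_i)+\beta_i\le\psi(s_i)+\beta_i$. Hence $\|\sigma\|\le\|\psi(s)\|+\operatorname{bias}(\psi)$, and
$$E\Big(G-\sum_i\psi(\epsilon_i)\Big)_+\le\tfrac32\operatorname{bias}(\psi)+\tfrac12\|\psi(s)\|.$$
Also, $\|\psi(\epsilon)_+\|\le\|\psi(s)\|$. With (5.1), this proves the bound on $\mathcal E(\hat L)$. With (5.3), optimized over $\lambda$, it gives $\mathcal E^*\le\frac32\operatorname{bias}(\psi)+(2\sqrt\ell+\frac12)\|\psi(s)\|$ for every $\psi$, and so $\mathcal E^*\le3W_{\sqrt\ell}$.

For effects that depend on $A$, note that $t-\psi(A_id_i+t)$ and $\psi(A_id_i+t)_+$ are nondecreasing in $t$. The same bounds therefore apply with $\overline\tau$. ∎

The lower bound is proved in Appendix A.2. It starts from a dual formula for $W_z$. For $t>0$, put
$$m_i(t)=P(\epsilon_i>t)-P(\epsilon_i<-t).$$
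This function has the sign of $\tau_i$, and its integral over $(0,\infty)$ is $\tau_i$. Define
$$m^+=\sum_{\tau_i>0}m_i,\qquad m^-=-\sum_{\tau_i<0}m_i,\qquad Q_p(t)=\sum_ip_i1(s_i>t).$$

**Proposition 3.** *For every stable population,*
$$W_z=\max_{p\ge0,\ \|p\|\le z}\int_0^\infty\min\{m^+(t),\,m^-(t)+Q_p(t)\}\,dt.\tag{6.3}$$

*Proof.* Each $\psi\in\Psi$ corresponds to its derivative $w:(0,\infty)\to[0,1]$. In these terms,
$$\operatorname{bias}(\psi)=\int\{(1-w)m^++wm^-\},\qquad z\|\psi(s)\|=\max_{p\ge0,\,\|p\|\le z}\int wQ_p.$$
The functions $m^\pm$ and $Q_p$ are step functions on a common finite partition of a bounded interval, so only finitely many averages of $w$ matter. The minimax theorem lets us exchange the optimizations over $w$ and $p$. Minimizing over $w$ pointwise gives (6.3). ∎

Formula (6.3) explains the theorem. Positive effects push residuals upward across the levels $\pm t$, and $m^+(t)$ is the expected number of crossings. Turning a residual $-s_i$ into $+s_i$ crosses every level between the two. Once the pairs are reordered, one such change of sign can therefore stand in for many small effects. Changing signs with probabilities $p_i$ is hard to detect when $\|p\|$ is small, and it accounts for about $Q_p(t)$ crossings. Whatever gain can be explained in this way cannot be certified.

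## 7. Data-driven Choice of the Transformation

The best $\psi$ depends on the population. The next result gives the exact order of the cost of not knowing it. Let
$$\Lambda=\sqrt{1+\frac{\log n}{\log(1/\alpha)}}.$$

**Theorem 3.** *On every stable population, $\mathcal E(\hat L)\le C\Lambda\,\mathcal E^*$. Conversely, for every valid procedure $L$ there is a stable population on which $\mathcal E(L)>c\Lambda\,\mathcal E^*$.*

The first statement follows from Theorems 1 and 2 together with (6.1). The second is proved in Appendix A.3, using populations with effects of both signs.

One can also report the larger of $\hat L$ and a planned bound $L_{\psi,\lambda}$, each at level $\alpha/2$. This keeps the guarantee of Theorem 3 and removes the factor $\Lambda$ whenever the plan is nearly optimal.

## 8. Sensitivity Analysis and Examples

### 8.1. When the iROAS Is Common to All Geos

Suppose that there is no interference and that $\Delta R_g=\theta^*\Delta S_g$ with $\Delta S_g\ge0$. For $\theta<\theta^*$, the residuals $\epsilon(\theta)$ form a stable population with $\tau\ge0$. Define
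$$\rho=\sup_{\psi\in\Psi:\ \psi(s)\ne0}\frac{E\sum_i\psi(\epsilon_i)}{\|\psi(s)\|}.$$
This number determines whether a confidence interval can exclude $\theta$.

**Corollary 2.** *Let $0<\delta<1$. If $\rho>\kappa+\sqrt{2\log(1/\delta)}$, the confidence set for setting (c) in Corollary 1 excludes $\theta$ with probability at least $1-\delta$.*

*Conversely, consider any nonrandomized test of $\theta^*=\theta$ that has level $\alpha$ throughout setting (c), ignores the order of the pairs, and is nondecreasing in each $Y_i$. If $\rho\le c\sqrt\ell$, its power is at most $0.42$.*

The first statement follows from (6.2), the bound $\|\sigma\|\le\|\psi(s)\|$ and Hoeffding's inequality. The second is proved in Appendix A.2.

### 8.2. When Interference Is Assumed Away

Theorem 2 compares procedures that must withstand arbitrary interference. One may suspect that this requirement causes the lower bound. For monotone procedures it does not, provided that the effects are no larger than the mismatches.

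**Theorem 4.** *Consider a stable population with $0\le\tau_i\le d_i$. Let $L$ be a symmetric, coordinatewise nondecreasing function of the residuals. Suppose only that $L$ has coverage $1-\alpha$ on the populations whose effects $\tau_i'$ depend on $A_i$ alone and satisfy $0\le\tau'_i\le2\tau_i$. Then $\mathcal E(L)\ge cW_1$.*

The proof is in Appendix A.4. For fixed $\alpha$, the bound has the same order as that in Theorem 2. Knowing that there is no interference, and also knowing a ceiling on the effects, therefore gains at most a constant factor.

### 8.3. Heavy-Tailed Populations

For $\tau\ge0$, clipping at $t$ gives $W_z\le\sum_{s_i>t}\tau_i+zt\sqrt n$. No moment condition is needed for this to be small relative to $G$. For power laws we obtain exact rates.

**Corollary 3.** *Let $d_i=(n/i)^\xi$ and $\tau_i=\mu(n/i)^\zeta$, where $\xi>0$, $0<\mu\le1$, $0\le\zeta\le\xi$ and $\zeta<1$. With these parameters and $\alpha$ fixed,*
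$$\frac{\mathcal E^*}{G}\asymp\begin{cases}n^{-1/2},&\xi<1/2,\\[2pt] n^{-(1-\zeta)/(1+2\xi-2\zeta)},&\xi>1/2.\end{cases}$$
*For $\xi>1/2$, the rate is attained by clipping the $k\asymp n^{2(\xi-\zeta)/(1+2\xi-2\zeta)}$ largest pairs.*

The proof is in Appendix A.5. By Theorem 2, the rates persist when interference moves each effect arbitrarily within $[\tau_i/2,\tau_i]$. By Theorem 4, they cannot be improved by monotone procedures that assume no interference.

With $\zeta=0$ and tail index $a=1/\xi<2$, the rate is $n^{-a/(a+2)}$. Cauchy-type mismatches give $n^{-1/3}$, whereas the untrimmed estimator is inconsistent there. When the effects grow as fast as the mismatches, so that $\zeta=\xi$, clipping cannot improve the rate of the untrimmed estimator.

## 9. Discussion

Robust inference for the overall iROAS does not require a common return. A floor on the geo-level returns suffices for a finite-sample lower bound, and adding a ceiling gives a two-sided interval. The attainable precision is described by the single quantity $W_z$, and one explicit procedure attains it up to the smallest possible order of adaptation loss.

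The results have three limitations. First, the constants in the lower bounds are far from sharp, so the optimality statements concern orders of magnitude, and we have not studied numerical performance. Second, the competing procedures use only the unordered paired differences, and covariates may permit further gains. Third, under interference Theorem 2 places the optimum between two values of $W$, which need not have the same order for every population. Sharp constants, covariate adjustment and unpaired designs are natural next questions.

## Appendix A. Proofs

### A.1. Two Lemmas

For $x\in\mathbb R^n$, let $N_x(y)=\#\{i:x_i>y\}$. Define
$$D(x,e)=\int_{\mathbb R}\{N_x(y)-N_e(y)\}_+\,dy=\sum_i(x_{(i)}-e_{(i)})_+ .$$
The two expressions agree because $\{N_x(y)-N_e(y)\}_+=\#\{i:e_{(i)}\le y<x_{(i)}\}$. We write $A\circ d$ for the vector $(A_id_i)_i$.

**Lemma 1.** *For every valid $L$ there is a set $\mathcal N\subset\mathbb R^n$ such that $P(A\circ d\in\mathcal N)\ge1-\alpha$ for every $d\ge0$, and $L(X,x)\le D(x,e)$ for all data $(X,x)$ and all $e\in\mathcal N$.*

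*Proof.* Let $\mathcal N$ consist of the vectors $e$ such that $L(X,x)\le\sum_i(x_i-e_i)_+$ for all $(X,x)$. Reordering the data so that $x$ and $e$ are sorted alike gives the second claim.

Now fix $d$. For each assignment with $A\circ d\notin\mathcal N$, choose data that violate the defining inequality, and define $X(A)$ and $\tau(A)$ to produce these data. On this population, $L>G$ at all such assignments. Validity gives the first claim. ∎

We need one tail bound. Let $\Sigma_k$ be the partial sums of independent indicators, with means $\mu_k=E\Sigma_k$. Since $1-e^{-1}\ge1/2$, the process $\exp(\mu_k/2-\Sigma_k)$ is a supermartingale. Hence
$$P(\Sigma_k\le\mu_k/2-5\text{ for some }k)\le e^{-5}.\tag{A.1}$$

**Lemma 2.** *Let $c_0=1/19200$, and let $p\ge0$ satisfy $\|p\|\le c_0\sqrt\ell$. There is a random sign vector $A'\ge A$ with the following properties. Here $\nu_k$ is the number of minus signs among $A_1,\dots,A_k$, and $r_k$ is the number of these that are plus signs in $A'$.*

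1. *For every set $F$ with $P(A\in F)\le\alpha$, we have $P(A'\in F)\le0.41$.*
2. *With probability at least $0.99$, every $k$ with $\nu_k\ge1$ satisfies*
$$r_k\ge\max\Big(1,\,2\sum_{i\le k}p_i\Big)\quad\text{or}\quad r_k=\nu_k .$$
*If $\|p\|\le c_0$, the first alternative holds for all such $k$ on this event.*

*Proof.* Put $q=192p$, so that $\|q\|^2\le10^{-4}\ell$, and let $k_0=\lfloor\|q\|^2\rfloor$. Set $\pi_i=1$ for $i\le k_0$ and $\pi_i=\min(q_i,1)$ for $i>k_0$. Then $\|\pi\|^2\le2\|q\|^2$, and
$$\sum_{i\le k}q_i\le4\sum_{i\le k}\pi_i\qquad(k>k_0).\tag{A.2}$$
Indeed, if $k_0=0$ then $\pi=q$. Otherwise $\|q\|^2\le2k_0$, so $\sum_{i\le k_0}q_i\le\sqrt2k_0$, while $q_i\le\pi_i+q_i^2$ for $i>k_0$.

Construct $A'$ in two steps. First, change each minus sign independently with probability $\pi_i$. Then apply the map $T$ that changes the first remaining minus sign, if there is one.

*Property 1.* A vector that begins with exactly $j<n$ plus signs has $j$ preimages under $T$, and the all-plus vector has $n+1$. Under the uniform law, the number of preimages therefore has second moment at most $\sum_{j\ge0}j^22^{-j-1}=3$. By the Cauchy–Schwarz inequality,
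$$\beta:=P(T(A)\in F)\le\sqrt{3\alpha}\le0.388.$$
The result of the first step has density $f=\prod_i(1+\pi_iA_i)$ with respect to the uniform law, and $Ef^2\le\exp(2\cdot10^{-4}\ell)$. Thus $P(A'\in F)\le\beta+\sqrt{\beta(Ef^2-1)}$. Since
$$\beta(Ef^2-1)\le2\sqrt3\cdot10^{-4}\,\ell e^{-0.49\ell}\le3\cdot10^{-4},$$
this probability is at most $0.41$.

*Property 2.* For $k\le k_0$ we have $r_k=\nu_k$. Let $\Sigma_k$ count the first-step changes among the first $k$ coordinates, so that $\mu_k=\frac12\sum_{i\le k}\pi_i$. If $\nu_k\ge1$, the second step ensures that $r_k\ge\max(1,\Sigma_k)\ge(5+\Sigma_k)/6$. Outside the event in (A.1), inequality (A.2) then gives, for $k>k_0$,
$$r_k\ge\frac{\mu_k}{12}\ge\frac1{96}\sum_{i\le k}q_i=2\sum_{i\le k}p_i.$$
Finally, $\|p\|\le c_0$ implies $k_0=0$. ∎

### A.2. The Lower Bounds in Theorem 2 and Corollary 2

Consider a stable population, ordered so that $s_1\ge\dots\ge s_n$. Let $p$ attain (6.3) for $z=c_0\sqrt\ell$. Take $A'$ from Lemma 2 and put $e'=A'\circ s$. Identities between functions of $t>0$ below hold outside a finite set.

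**Step 1: counting crossings.** Define
$$\begin{aligned}
a(t)&=\#\{i:A_i=-1,\ v_i>t\},\\
b^+(t)&=\#\{i:\tau_i>0,\ A_i=-1,\ -v_i<t<u_i\},\\
b^-(t)&=\#\{i:\tau_i<0,\ \epsilon_i<-t<A_is_i\},\\
H(t)&=\#\{i:\tau_i>0,\ -v_i<t<u_i\}.
\end{aligned}$$
Let $k(t)=\#\{i:s_i>t\}$ and $r(t)=r_{k(t)}$, with $r_0=\nu_0=0$. Comparing $\epsilon_i$ with $A_is_i$ pair by pair, and then accounting for the changed signs, gives
$$N_\epsilon(t)-N_{e'}(t)=a-r,\qquad N_\epsilon(-t)-N_{e'}(-t)=b^+-b^--r.$$
The definitions also give
$$a\le b^+\le\min(H,\nu_{k(t)}),\qquad Eb^+=H/2,\qquad E(a+b^+)=m^+\in[H/2,H],\qquad Eb^-=m^-.$$

Put $h(t)=\max\{1,2Q_p(t)\}$. On the event in Lemma 2(2), each $t$ satisfies $r(t)\ge h(t)$ or $r(t)=\nu_{k(t)}$. In the second case, both count differences above are nonpositive. Therefore, on that event,
$$D(\epsilon,e')\le\int_0^\infty\{(a-h)_++(b^+-b^--h)_+\}\,dt.\tag{A.3}$$

**Step 2: a linear upper bound.** For $0\le y\le H$, $H>0$ and $j\ge0$, we have $(y-j)_+\le y(1-j/H)_+$. The right side of (A.3) is thus at most
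$$V=\int_{H>0}\Big\{a+b^+\Big(1-\frac{h+b^-}{H}\Big)_+\Big\}\,dt.$$
Condition on the signs of the pairs with $\tau_i<0$, which determine $b^-$. Then $V$ is an affine function of the remaining signs, so it is symmetric about its conditional mean. Since $\int m^+=G$, with probability at least $1/2$,
$$V\le G-\frac12\int\min(H,\,h+b^-)\,dt.\tag{A.4}$$

**Step 3: comparison with $W$.** Let $\varphi=\min(m^+,m^-+Q_p)$, whose integral is $W_{c_0\sqrt\ell}$. For fixed $t$, (A.1) shows that $1+b^-(t)\ge m^-(t)/10$ with probability at least $1-e^{-5}$. When this holds,
$$h+b^-\ge\max(m^-/10,\,Q_p)\ge(m^-+Q_p)/11,$$
and so $\min(H,h+b^-)\ge\varphi/11$.

By Markov's inequality, the values of $t$ at which this fails carry more than half of $\int\varphi$ with probability at most $2e^{-5}<0.014$. Otherwise, the integral in (A.4) is at least $W_{c_0\sqrt\ell}/22$.

**Step 4: conclusion.** Let $L$ be valid. By Lemma 1 and Lemma 2(1), $e'\in\mathcal N$ with probability at least $0.59$, and then $L\le D(\epsilon,e')$. All the required events hold together with probability at least $1-0.41-0.01-0.5-0.014>0.06$. On their intersection, $G-L\ge W_{c_0\sqrt\ell}/44$. By (6.1),
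$$\mathcal E(L)\ge\frac{0.06\,c_0}{44}\,W_{\sqrt\ell}.$$

Now suppose that $\tau(A)\ge\underline\tau\ge0$, and put $\underline\epsilon=A\circ d+\underline\tau$. Then $D(\epsilon,e')\le D(\underline\epsilon,e')+\sum_i\{\tau_i(A)-\underline\tau_i\}$, and therefore
$$G-D(\epsilon,e')\ge\sum_i\underline\tau_i-D(\underline\epsilon,e').$$
The argument above, applied to $(d,\underline\tau)$, completes the proof of Theorem 2. ∎

**Converse in Corollary 2.** If $\rho\le c_0\sqrt\ell$, then $W_{c_0\sqrt\ell}=G$. By (6.3), $m^+\le Q_p$, and so $h\ge H$. Inequality (A.3) then gives $D(\epsilon,e')=0$, which means that $\epsilon$ is coordinatewise below a permutation of $e'$.

Let $\mathcal N$ now be the set of residual vectors that the test accepts for every $X$. Spends in setting (c) are arbitrary functions of $A$, so the argument of Lemma 1 gives $P(A\circ s\in\mathcal N)\ge1-\alpha$. By Lemma 2, symmetry and monotonicity, the test accepts with probability at least $1-0.41-0.01=0.58$. ∎

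### A.3. The Lower Bound in Theorem 3

If $\Lambda$ is below a given universal constant, it suffices to take any population with $\mathcal E^*>0$, such as $d=0$ and $\tau=(1,0,\dots,0)$. We may therefore assume that $J=\lfloor\log_{16}(n/2)\rfloor$ is large and that $\Lambda\le C\sqrt{J/\ell}$.

**The populations.** For $k=1,\dots,J$, form a group of $n_k=4^{J+k}$ pairs, and put $t_k=n_k^{-1/2}$. Any remaining pairs have $d_i=\tau_i=0$, and all $X_i$ are zero. Define
$$y_J=0,\qquad y_{k-1}=y_k+2t_k,\qquad I_k=(y_k,y_{k-1}).$$
Note that $y_{k-1}\le4t_k$. For $\omega\in\{\pm1\}^J$, population $\omega$ has $d_i=y_k+t_k$ and $\tau_i=\omega_kt_k$ in group $k$.

In group $k$ we have $m_i=\frac12\omega_k1_{I_k}$. Let $\psi_\omega$ have derivative $1$ on the intervals $I_k$ with $\omega_k=1$, and derivative $0$ elsewhere on $(0,\infty)$. Its bias is zero, and $\|\psi_\omega(s)\|^2\le\sum_kn_ky_{k-1}^2\le16J$. By Theorem 2, $\mathcal E^*\le12\sqrt{\ell J}$ for every $\omega$.

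**A competing explanation.** Let $d'_i=y_{k-1}$ for half of group $k$ and $d_i'=y_k$ for the other half, with $d'_i=0$ outside the groups. Put $e'=A'\circ d'$, where $A'$ is now uniform and independent of $A$.

For $t\in I_k$, exactly $\bar n_k=\sum_{j<k}n_j+n_k/2$ entries of $d'$ exceed $t$. Let $Z_k$ be the sum of their signs. Set $\omega_k=1$ if $Z_k>0$ and $\omega_k=-1$ otherwise. Let $\epsilon$ be the residuals of this random population $\omega$ under assignment $A$.

For $t\in I_k$, the counts $\#\{e'_i>t\}$ and $\#\{e'_i<-t\}$ both have mean $\bar n_k/2$. Given $A'$, the counts $\#\{\epsilon_i>t\}$ and $\#\{\epsilon_i<-t\}$ have means $\bar n_k/2+\omega_kn_k/4$ and $\bar n_k/2-\omega_kn_k/4$. Each of these four counts is constant on $I_k$ and has (conditional) variance at most $n_k/3$.

By Chebyshev's inequality, with probability $1-O(4^{-J})$ every count, for every $k$, differs from its mean by less than $n_k/8$. Then $N_\epsilon-N_{e'}$ has sign $\omega_k$ on both $I_k$ and $-I_k$. Integrating gives
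$$D(\epsilon,e')=\sum_i\psi_\omega(\epsilon_i)-U,\qquad U=\sum_k2t_k(Z_k)_+.$$

**The shortfall.** Given $A'$, the first sum has mean $G$ and variance at most $16J$. Since $EZ_k^4\le3\bar n_k^2$, Hölder's inequality gives $E|Z_k|\ge\sqrt{\bar n_k/3}$. Hence $EU\ge J/\sqrt6$.

Changing one sign of $A'$ in group $k$ changes $U$ by at most $8t_k$. The Efron–Stein inequality therefore gives $\operatorname{Var}U\le16J$. It follows that $G-D(\epsilon,e')\ge J/4$ with probability $1-O(1/J)$.

By Lemma 1, $L\le D(\epsilon,e')$ with probability at least $0.95$. For large $J$, we conclude that $G-L\ge J/4$ with probability at least $1/2$. Since $\omega$ is independent of $A$, some fixed $\omega$ has
$$\mathcal E(L)\ge\frac J8\ge\frac1{96}\sqrt{J/\ell}\;\mathcal E^*.\qquad∎$$

### A.4. Proof of Theorem 4

**A first bound.** The population with mismatches $s_i$ and effects $2\tau_i1(A_i=-1)$ produces the same residuals as the given one. Its gain is $G-\sum_iA_i\tau_i$. The Paley–Zygmund inequality gives $P(\sum_iA_i\tau_i\ge\|\tau\|/2)\ge3/32$. Since $\alpha\le1/20$,
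$$\mathcal E(L)\ge0.02\,\|\tau\|.\tag{A.5}$$

**Reducing the dual formula.** Put $g_i=d_i-\tau_i\ge0$ and order the pairs so that $g_1\ge\dots\ge g_n$. Let $I_i=[g_i,s_i)$ and $H(t)=\#\{i:t\in I_i\}$, so that $H=2m^+$ almost everywhere. Let $p$ attain (6.3) for $z=c_0$, and put $Q'(t)=\sum_ip_i1(g_i>t)$. Then $\int(Q_p-Q')\le2c_0\|\tau\|$.

Let $t_0=g_7$, or $t_0=0$ if $n<7$. Define $h(t)=\lceil Q'(t)\rceil$ for $t<t_0$ and $h(t)=0$ for $t\ge t_0$. On $[t_0,\infty)$ we have $Q'\le1$, and there $H$ vanishes outside $I_1\cup\dots\cup I_6\cup[t_0,t_0+2\max_i\tau_i)$. This set has length at most $14\|\tau\|$. Hence
$$W_{c_0}\le\int\min(H,h)\,dt+15\|\tau\|.\tag{A.6}$$

**Removing effects.** At each $t$, select the $\min\{H(t),h(t)\}$ intervals containing $t$ that have the largest right endpoints, breaking ties by index. As $t$ increases through $I_i$, no interval ranked ahead of $I_i$ ends, and $h$ does not increase. The set of $t$ at which $I_i$ is selected is therefore an initial segment of $I_i$. Call its right endpoint $g'_i$, with $g'_i=g_i$ if the segment is empty. For almost every $t$,
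$$\#\{i:g_i\le t<g'_i\}=\min\{H(t),h(t)\}.$$

Consider the population with mismatches $s_i$ and effects $\tau'_i=(s_i-g'_i)1(A_i=-1)$. It is among those on which $L$ has coverage. Let $x'$ be its residual vector under the assignment $A'$ of Lemma 2, so that $x'_i$ equals $s_i$ or $-g'_i$.

Work on the event in Lemma 2(2), and if $n\ge7$ suppose also that $\nu_7\ge1$. The second condition fails with probability $2^{-7}$. For each $t<t_0$, at least $\max\{1,2Q'(t)\}\ge h(t)$ of the pairs with $g_i>t$ have had their signs changed. So for almost every $t>0$,
$$\#\{x'_i<-t\}\le\#\{i:A'_i=-1,\ g_i>t\}+h(t)\le\#\{\epsilon_i<-t\}.$$
Also $\#\{x'_i>t\}\ge\#\{\epsilon_i>t\}$, because $A'\ge A$. Thus $\epsilon$ lies below a permutation of $x'$, and $L(\epsilon)\le L(x')$.

By Lemma 2(1), with probability at least $0.59$,
$$L(x')\le\sum_{A'_i=-1}(s_i-g'_i)\le\sum_{A_i=-1}(s_i-g'_i).$$
The last sum is symmetric about $G-\frac12\int\min(H,h)$. Hence $G-L\ge\frac12\int\min(H,h)$ with probability at least $1-0.41-0.01-2^{-7}-0.5>0.07$. Combining this with (A.5), (A.6) and (6.1) proves the theorem. ∎

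### A.5. Proof of Corollary 3

Constants in this proof depend on $\xi$, $\zeta$, $\mu$ and $\alpha$. We have $G\asymp n$, and $\mathcal E^*\asymp W_1$ by Theorem 2 and (6.1).

For the upper bound with $\xi<1/2$, the identity map gives $W_1\le\|s\|\lesssim\sqrt n$. For $\xi>1/2$, clip at $s_k$. The bias is at most $\sum_{i\le k}\tau_i\lesssim k\tau_k$, and $\|\psi(s)\|^2=ks_k^2+\sum_{i>k}s_i^2\lesssim kd_k^2$.

For the lower bound, take $k\le n/2$ and $p_i=k^{-1/2}1(i\le k)$ in (6.3). Let $m_0=\sum_{k<i\le2k}m_i\le m^+$. On the support of $m_0$ we have $Q_p=\sqrt k$, and $\int m_0\gtrsim k\tau_k$. The mismatches $d_{k+1},\dots,d_{2k}$ are separated by at least a constant multiple of $d_k/k$, so $\sup m_0\lesssim1+k\tau_k/d_k$. Therefore
$$W_1\ge\min\Big(1,\frac{\sqrt k}{\sup m_0}\Big)\int m_0\gtrsim\min(k\tau_k,\sqrt k\,d_k).$$
For $\xi<1/2$, take $k=\lfloor n/2\rfloor$. For $\xi>1/2$, the stated choice of $k$ gives $k\tau_k\asymp\sqrt k\,d_k$, and the two bounds match. ∎

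## Appendix B. Computation of Contracted Match

Let $0=z_0\le z_1\le\dots\le z_n$ be the ordered absolute residuals. The objective in (5.1) depends only on the values $\psi_j=\psi(z_j)$, and it is concave in them. The constraints are $\psi_0=0$ and $0\le\psi_j-\psi_{j-1}\le z_j-z_{j-1}$. Thus $\hat L$ is the value of a second-order cone program in $n$ variables.

The variable $K$ is the norm of the positive part of the nonincreasing least squares fit to $(1-\eta_k)_{k\le n}$. Its quantile $\kappa$ depends only on $n$ and $\alpha$, and it can be simulated with the pool-adjacent-violators algorithm.
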